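\documentclass[aps,pre,onecolumn,amssymb,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf Heat generation and heat pumping due to time-dependent forces in anharmonic junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic junction driven by time-dependent forces can never pump heat. We prove a converse for quantum junctions with a bounded anharmonic potential of any strength. We extend the exact expression for the driven heat current to such junctions and evaluate it in closed form for a weak periodic potential. At low temperature the heat pumped in a slow cycle follows a $T^4$ law whose coefficient involves only zero-frequency quantities. We then show that a fast force reduces a strong potential to this weak regime, uniformly in time. Consequently every stable chain without bound states that contains two anharmonic atoms can extract heat from the colder lead under a suitable periodic force. This holds for a small temperature difference around every temperature outside a discrete set, and in particular around all sufficiently low temperatures. A homogeneous chain or lattice can thus be made a heat pump if and only if it is anharmonic. One anharmonic atom is in general not enough.
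\end{abstract}

\maketitle

\section{Introduction}

Moving heat against a temperature bias is one of the basic operations of phononics \cite{phononics}. In a harmonic junction it can be achieved by modulating spring constants or pinning potentials \cite{chamon,arrachea,freitas}. For slow modulation the pumped heat is a geometric quantity \cite{brouwer,renberry}.

A simpler kind of driving leaves all parameters fixed and pushes the atoms with a time-dependent force. Agarwalla, Wang and Li \cite{AWL} solved this problem for a harmonic center. Their current is the Landauer current plus a driven part, which does not depend on temperature and always flows into the leads. Such a junction is therefore never a heat pump. The solution was later extended to all cumulants \cite{ALW}, and a related no-go theorem holds for linear absorption refrigerators \cite{martinez}. For a cubic interaction, Ref.~\cite{AWL} found no contribution at first order in the force. It left open both the higher orders and the question of pumping.

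Later work has not given a general answer. Classical simulations of two quartic oscillators showed no pumping \cite{marathe}. Pumping was reported for the Frenkel-Kontorova (FK) chain \cite{ai}, but Zhang, Ren and Li \cite{zhang} found that the cold bath absorbs heat in all the cases they tested. They suggested that a pump may need correlations between the force and the baths. On the other hand, specially designed nonlinear systems do cool under additive driving. Examples are optomechanical resonators \cite{optomech} and the probes in active baths constructed by Bao {\it et al.}~\cite{bao}. To our knowledge there has been no criterion for when a {\it given} anharmonic junction can be made to pump.

In this paper we give such a criterion. It requires only that one explicit function, built from the Hessian of the potential and the zero-frequency response of the junction, does not vanish identically. It holds for every chain with two anharmonic atoms and for homogeneous lattices in any dimension. The anharmonicity may be arbitrarily weak or arbitrarily strong, the coupling to the leads is treated exactly, and the force is deterministic.

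We use three known ideas. The class of potentials and the perturbation theory that is uniform in time go back to Maassen \cite{maassen,botvich}, whose expansions require a weak potential. Replacing a shaken potential by its time average is the Kramers-Henneberger method \cite{henneberger}. Realizing a prescribed average by fast switching is the chattering construction of control theory \cite{gamkrelidze}.

Section II defines the model and derives the exact current. Section III treats a weak periodic potential and its low-temperature limit. Section IV removes the weakness assumption, proves the heat pump theorem and applies it to chains and lattices. Section V summarizes the results and their limits.

\section{The Model}

We take the harmonic Hamiltonian ${\cal H}_0$ of Ref.~\cite{AWL}. A center with displacements $u\in\mathbb R^N$, unit masses and spring matrix $K^C$ is coupled linearly to two harmonic leads $\alpha=L,R$ at temperatures $T_\alpha>0$. Up to time $t_0$ the system is in the steady state of ${\cal H}_0$. Afterwards
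\be
{\cal H}(t)={\cal H}_0+U(u)-f(t)\cdot u,\qquad U(q)=\int e^{ik\cdot q}\,\mu(dk).
\label{H}
\ee
The force $f$ is bounded and continuous. The potential $U$ is real, and $\mu$ is a finite complex measure with finite moments of all orders. No smallness is assumed. This class contains the FK potential and all sums of smooth periodic or Schwartz-class potentials on sites and bonds.

We write $X[\omega]=\int dt\,e^{i\omega t}X(t)$. Let $\Sigma^r_\alpha$ be the lead self energies, $\Sigma^r=\Sigma^r_L+\Sigma^r_R$, and
\be
G^r[\omega]=\bigl(\omega^2-K^C-\Sigma^r[\omega]\bigr)^{-1},\qquad
\Gamma_\alpha=i(\Sigma^r_\alpha-\Sigma^a_\alpha),\qquad
A_L=G^a\Gamma_LG^r .
\ee
The matrices $G^r$ and $\Sigma^r_\alpha$ are symmetric. The full spectral function $A=G^a(\Gamma_L+\Gamma_R)G^r=i(G^r-G^a)$ is real, symmetric and odd in $\omega$. The partial one is Hermitian and obeys $A_L[-\omega]=-A_L[\omega]^T$. We make two assumptions.

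(i) {\it The leads are Ohmic at low frequency and have a cutoff.} That is, $\Sigma^r_\alpha[\omega]=\Sigma^r_\alpha[0]-i\omega\gamma_\alpha+O(\omega^2)$ with friction matrices $\gamma_\alpha\ge0$. The functions $\Sigma^r_\alpha(t)$, $\dot\Sigma^r_\alpha(t)$ and $(1+\omega^2)\Gamma_\alpha[\omega]$ are integrable.

(ii) {\it The harmonic junction is stable and has no bound states.} That is, $G^r(t)$ and $\dot G^r(t)$ are integrable, and the static compliance $R=-G^r[0]$ is positive definite.

Rubin baths and Ohmic baths with a Gaussian cutoff satisfy (i). For a stable ${\cal H}_0$, the Paley-Wiener theorem \cite{GLS} gives (ii) whenever $\det(\omega^2-K^C-\Sigma^r[\omega])$ has no real zero. This is automatic for a chain with such Ohmic baths at its ends, because a normal mode cannot vanish at an end site. With Rubin baths it holds for a pinned chain of sufficiently heavy atoms.

The harmonic steady state is described by independent Gaussian noises $\eta_\alpha$ \cite{dharroy}. The spectrum of $\langle\eta_\alpha(t)\eta_\alpha(0)^T\rangle$ is $\hbar(1+\bar n_\alpha)\Gamma_\alpha$, where $\bar n_\alpha$ is the Bose function. The undriven displacement is $u_0=-G^r*(\eta_L+\eta_R)$. We work in the Hilbert space of these fields, where the state is a vector $\psi$.

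The force alone produces the displacement $\tilde x(t)=-\int_{t_0}^tG^r(t-s)f(s)\,ds$. After shifting by $\tilde x$, the interaction-picture perturbation is the bounded operator $U(\tilde x+u_0)$. Its Dyson series converges at all finite times, so the dynamics is well defined. The Heisenberg equation reads
\be
u=u_0+d,\qquad d=\tilde x+b,\qquad b=-G^r*\Phi,\qquad \Phi(t)=-\nabla U(u(t)),
\label{eom}
\ee
with $\Phi=0$ before $t_0$. The operators $\Phi$, $b$ and $\dot b$ are bounded in norm, uniformly in $t$, $t_0$ and $f$.

The left lead exerts the force $F_L=\eta_L-\Sigma^r_L*u$ on the center. The current out of that lead is $I_L=-\langle d{\cal H}_L/dt\rangle=-\langle\dot F_L\cdot u\rangle$. Let $\bar I_L$ be its average over $[t_0,t]$, and let $(X,Z)$ be the same average of ${\rm Re}\langle X\cdot Z\rangle$. Below we drop terms that vanish as $t\to\infty$. For processes with bounded second moments and an integrable kernel $\kappa$, we then have $(\kappa*X,Z)=(X,\kappa^\dagger*Z)$, where $\kappa^\dagger[\omega]=\kappa[\omega]^\dagger$.

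Inserting $u=u_0+d$ and $F_L=F_L^0-\Sigma_L^r*d$, with $F_L^0=\eta_L-\Sigma_L^r*u_0$, gives
\be
\bar I_L=I_L^s-(\dot F_L^0,d)+(\dot\Sigma_L^r*d,u_0)+(\dot\Sigma_L^r*d,d).
\ee
Here $I_L^s$ is the Landauer current. In the last term only the Hermitian part of $-i\omega\Sigma^r_L$ contributes, and it equals $-\omega\Gamma_L/2$. The two middle terms combine to $-(d,\dot\zeta)$, where $\zeta=\eta_L+i\Gamma_L*u_0$. Since $\zeta$ has zero mean, $\tilde x$ drops out of this term. We obtain
\be
\bar I_L=I_L^s-(\Phi,\dot u_{\rm out})-\tfrac12\,(d,a*d),\qquad
u_{\rm out}=-G^a*\zeta,\qquad a[\omega]=\omega\Gamma_L[\omega].
\label{exact}
\ee
The Gaussian field $u_{\rm out}$ is the part of $u_0$ that eventually leaves through the left lead.

Equation (\ref{exact}) is exact for any force and any $U$. It is a formula of Meir-Wingreen type \cite{JWM}, arranged so that every anharmonic quantity in it is a bounded operator. For $U=0$ it is the time average of the current of Ref.~\cite{AWL}. In that case $a[\omega]\ge0$ gives $\limsup\bar I_L\le I_L^s\le0$ for $T_L\le T_R$, which is the no-pump theorem. Only the middle term can overturn this bound.

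We call the junction a {\it heat pump} if $T_L\le T_R$ and $\liminf_{t\to\infty}\bar I_L>0$.

\section{Periodic driven force}

Any smooth path $x(t)$ of period $\tau=2\pi/\Omega$ is produced by a smooth periodic force, namely
\be
f=\ddot x+K^Cx+\Sigma^r*x .
\label{force}
\ee
Indeed $\tilde x-x\to0$ as $t-t_0\to\infty$, so we may put $d=x+b$ in Eq.~(\ref{exact}). The fluctuations about $x$ feel the time-dependent potential $U(q+x(t))$. We first study the case where such a potential is weak.

\subsection{Weak periodic potential}

Consider a real $\tau$-periodic potential and its size,
\be
W(t,q)=\int m_k(t)\,e^{ik\cdot q}\mu(dk),\qquad
\|W\|=\sup_t\int(|k|+|k|^3)\,|m_k(t)|\,|\mu|(dk),
\ee
with $m_k(t)$ continuous. For a bounded, norm-continuous family $b(t)$ of self-adjoint operators, put $\|b\|=\sup_{t,|e|=1}\|e\cdot b(t)\|$ and
\be
{\cal F}[b](t)=-\int ik\,m_k(t)\,e^{ik\cdot(u_0(t)+b(t))}\mu(dk),\qquad \Psi[b]=-G^r*{\cal F}[b].
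\ee
For self-adjoint $X$ and bounded self-adjoint $Z$, Duhamel's formula is
\be
e^{i(X+Z)}-e^{iX}=i\int_0^1ds\,e^{is(X+Z)}Z\,e^{i(1-s)X}.
\label{duhamel}
\ee
It shows that $\Psi$ has Lipschitz constant at most $\|G^r\|_1\|W\|$. We call $W$ {\it weak} if this number is at most $1/2$. Then $\Psi$ has a unique fixed point $b_W$. With $\Phi_W={\cal F}[b_W]$ we define
\be
J[W]=I_L^s-\frac1\tau\int_0^\tau dt\,{\rm Re}\Bigl\langle\Phi_W\cdot\dot u_{\rm out}+\tfrac12\,b_W\cdot(a*b_W)\Bigr\rangle .
\label{J}
\ee
This is the current of a junction in which the potential $W$ has acted since the remote past.

Write $W(t)$ for $W(t,u_0(t))$, and let $b_1=\Psi[0]$. Then $\|b_1\|=O(\|W\|)$ and $\|b_W-b_1\|=O(\|W\|^2)$. Moreover $b_1(t)=\frac i\hbar\int_0^\infty ds\,[W(t-s),u_0(t)]$. Applying Eq.~(\ref{duhamel}) twice, together with $[W,e^{iX}]=i\int_0^1ds\,e^{isX}[W,X]e^{i(1-s)X}$, we find in operator norm
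\be
\Phi_W(t)=-\nabla W(t)-\frac i\hbar\int_0^\infty ds\,[W(t-s),\nabla W(t)]+O(\|W\|^3).
\label{Phi2}
\ee
Hence
\be
J[W]=I_L^s+J_1[W]+J_2[W]+O(\|W\|^3),
\label{expansion}
\ee
where $J_1$ is a bounded linear form and $J_2$ is a bounded quadratic form. The error is uniform for temperatures in compact sets. The three explicit terms are Gaussian averages, and by dominated convergence they are continuous in $T_L$ and $T_R$.

Now let $T_L=T_R=T$ and put $\theta=\hbar/2k_BT$. Using $G^r-G^a=-iG^r(\Gamma_L+\Gamma_R)G^a$, the spectrum of $\langle u_{\rm out}(s)u_0(0)^T\rangle$ is
\be
\hbar(1+\bar n)\,G^a\Gamma_L\bigl[1-iG^r(\Gamma_L+\Gamma_R)\bigr]G^a=\hbar(1+\bar n)A_L .
\ee
Denote the symmetrized product by $\circ$, and let $c_{ij}(s)=\langle\dot u_{{\rm out},i}(s)\circ u_{0,j}(0)\rangle$. Then
\be
\frac i\hbar\,c[\omega]=D[\omega]\cosh\theta\omega,\qquad
D[\omega]=\frac{\omega A_L[\omega]}{2\sinh\theta\omega}=-D[-\omega]^T .
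\label{D}
\ee
In particular $c_{ij}(s)=-c_{ji}(-s)$, so $c(0)$ is antisymmetric.

For linear fields $X$ and $Z$ one has $\langle e^{iX}\circ Z\rangle=i\langle X\circ Z\rangle\langle e^{iX}\rangle$. We use this rule to contract $\dot u_{\rm out}$ with the operators in Eq.~(\ref{Phi2}). A contraction at equal times pairs $c(0)$ with the symmetric matrix $\partial_i\partial_jW$ and vanishes. Therefore $J_1=0$, and at second order only the contraction with $W(t-s)$ survives.

Let $P_{ij}(s)$ be the period average of $\langle\partial_iW(t)\partial_jW(t-s)\rangle$, and let $P'_{ij}(s)$ be the same average with the two operators exchanged. The sum $\sum_{ij}c_{ij}(P'-P)_{ij}$ is even in $s$, so
\be
J_2=\frac12\int_{-\infty}^\infty ds\sum_{ij}\Bigl[\frac i\hbar c_{ij}\,(P'-P)_{ij}-(G^a*a*G^r)_{ij}\,\frac{(P+P')_{ij}}2\Bigr].
\label{J2time}
\ee

The correlations of $u_0$ have spectrum $e^{\theta\omega}C[\omega]$, where $C=\hbar A/(2\sinh\theta\omega)$ is even and symmetric. Their equal-time value is $\sigma=\int\frac{d\omega}{2\pi}\frac\hbar2A\coth\theta\omega$. Let $g$ and $h$ be potentials with Fourier measures $\mu_g$ and $\mu_h$. The Gaussian formula shows that $\langle\partial_ig(u_0(s))\,\partial_jh(u_0(0))\rangle$ has spectrum $e^{\theta\omega}S^{gh}_{ij}[\omega]$, where
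\be
S^{gh}_{ij}=-\iint\mu_g(dk)\,\mu_h(dk')\,k_ik'_j\,e^{-(k\cdot\sigma k+k'\cdot\sigma k')/2}\sum_{l=0}^\infty\frac{(-1)^l}{l!}\,(k\cdot Ck')^{*l}.
\label{S}
\ee
The convolutions use the measure $d\omega/2\pi$, and the $l=0$ term is $2\pi\delta(\omega)$. The $l$th term describes $l$-phonon processes. The finite measure $S^{gh}$ is even in $\omega$, is real for real $g,h$, and obeys $S^{gh}_{ij}=S^{hg}_{ji}$. For the opposite operator order the spectrum is $e^{-\theta\omega}S^{gh}_{ij}$.

Take $W=w_0+we^{-i\Omega t}+\bar we^{i\Omega t}$. In the part of $P$ proportional to $e^{i\Omega s}$, the combinations $P'-P$ and $(P+P')/2$ have spectra $-2S^{\bar ww}\sinh\theta\omega$ and $S^{\bar ww}\cosh\theta\omega$. The two kernels in Eq.~(\ref{J2time}) enter at frequency $\nu=\Omega-\omega$, with the values $D[\nu]\cosh\theta\nu$ and $2D[\nu]\sinh\theta\nu$. The hyperbolic functions add up to $\sinh\theta\Omega$. The part proportional to $e^{-i\Omega s}$ gives an equal contribution, by Eq.~(\ref{D}). The static part carries $\sinh0=0$. We arrive at
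\be
J_2=-2\sinh(\theta\Omega)\int\frac{d\omega}{2\pi}\sum_{ij}D_{ij}[\Omega-\omega]\,S^{\bar ww}_{ij}[\omega].
\label{J2}
\ee
Different harmonics of a general periodic potential contribute additively.

For a linear potential $w=-f_0\cdot q$, the spectrum is $S^{\bar ww}_{ij}=2\pi\delta(\omega)\bar f_{0i}f_{0j}$. Equation (\ref{J2}) then becomes $-\Omega f_0^\dagger A_L[\Omega]f_0$, the result of Ref.~\cite{AWL}. The terms with $l\ge1$ make the driven current depend on temperature, and they need not be negative.

\subsection{Slow driving and low temperature}

Let $W=w_0+g\cos\Omega t+h\sin\Omega t$ with $g$ and $h$ real, so that $w=(g+ih)/2$. Since $D$ is bounded and continuous, the integral in Eq.~(\ref{J2}) is continuous at $\Omega=0$. There the real part of $A_L$ drops out because it is odd in $\omega$. The imaginary part $B={\rm Im}\,A_L$ is even in $\omega$ and antisymmetric as a matrix. The heat taken from the left lead in one slow cycle is therefore
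\be
Q(T)=\lim_{\Omega\to0}\frac{2\pi}\Omega J_2=\int_{-\infty}^\infty d\omega\,\frac{\theta\omega}{2\sinh\theta\omega}\sum_{ij}B_{ij}[\omega]\,S^{gh}_{ij}[\omega].
\label{Q}
\ee
It changes sign when $g$ and $h$ are exchanged. We need two further properties of $Q$.

\subsubsection{Analyticity in the temperature}

For complex $\theta$ near the positive axis, put $\sigma'=\int\frac{d\omega}{2\pi}\,\hbar\,{\rm sgn}(\omega)A/|2\sinh\theta\omega|$. Since ${\rm sgn}(\omega)A\ge0$, the Cauchy-Schwarz inequality gives
\be
\int\frac{d\omega}{2\pi}\,|k\cdot Ck'|\le\tfrac12\,(k\cdot\sigma'k+k'\cdot\sigma'k').
\ee
For real $\theta$ we have $\sigma-\sigma'=\int\frac{d\omega}{2\pi}\frac\hbar2A\tanh(\theta\omega/2)$. This matrix is positive definite, because the commutation relations give $\int\frac{d\omega}{2\pi}\,\omega A=1$. By continuity, ${\rm Re}\,\sigma-\sigma'>0$ in a complex neighborhood of any $\theta>0$.

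In that neighborhood the Gaussian factor in Eq.~(\ref{S}) dominates the sum of the total variations of all terms of the series. The weight multiplying $S^{gh}$ in Eq.~(\ref{Q}) is bounded and holomorphic. Hence $Q$ is real analytic for $0<T<\infty$.

\subsubsection{The $T^4$ law}

With $\gamma=\gamma_L+\gamma_R$, assumption (i) gives $G^r[\omega]=-R-i\omega R\gamma R+O(\omega^2)$. It follows that
\be
A=2\omega\Lambda+O(\omega^2),\qquad B=2\omega^2Y+O(\omega^3),
\ee
where
\be
\Lambda=R\gamma R,\qquad Y=R\,(\gamma_LR\gamma_R-\gamma_RR\gamma_L)\,R .
\label{YL}
\ee
The bounds $\|A\|\le{\rm const}\,|\omega|$ and $\|B\|\le{\rm const}\,\omega^2$ hold for all $\omega$. As $T\to0$, the first of them gives $\|C\|_\infty=O(T)$ and $\|C\|_1=O(T^2)$.

The term $l=0$ does not contribute to $Q$, since $B[0]=0$. The terms $l\ge2$ of the series add up to at most
\be
|k|^2|k'|^2\,\|C\|_\infty\|C\|_1\,e^{|k||k'|\|C\|_1}.
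\ee
The matrix $\sigma$ is bounded below by its zero-point value $\sigma_0>0$, so at low $T$ the Gaussian factor absorbs the exponential. These terms are thus $O(T^3)$ uniformly in $\omega$, and they contribute $O(T^6)$ to $Q$.

The term $l=1$ of $S^{gh}$ is $\langle g''\rangle C\langle h''\rangle$, where $g''$ is the Hessian. We rescale $\omega=z/\theta$ and use dominated convergence and $\int_{-\infty}^\infty z^4\sinh^{-2}z\,dz=\pi^4/15$. The result is
\be
Q(T)=\frac{16\pi^4}{15}\,\frac{(k_BT)^4}{\hbar^3}\sum_{ij}Y_{ij}\bigl[\langle g''\rangle_0\,\Lambda\,\langle h''\rangle_0\bigr]_{ij}+o(T^4).
\label{T4}
\ee
Here $\langle\cdot\rangle_0$ is the Gaussian average with covariance $\sigma_0$.

If the coefficient in Eq.~(\ref{T4}) is nonzero, then $Q\neq0$ at all sufficiently low temperatures. By analyticity, the zeros of $Q$ then have no accumulation point in $[0,\infty)$.

\section{Nonlinear interaction of arbitrary strength}

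\subsection{Fast driving}

We now return to an arbitrary $U$ and show that a fast force realizes the weak problem of Sec.~III. The difficulty is that the approximation must hold for all times, although $U$ is too large for a convergent expansion.

\medskip\noindent
{\bf Lemma.} {\it Let $x_n$ be smooth $\tau$-periodic paths such that $a*x_n\to0$ uniformly. Suppose that $\int e^{ik\cdot x_n(t)}dt\to\int m_k(t)\,dt$ for every $k$ and every bounded time interval, and that the corresponding potential $W$ is weak. Then the current produced by the force (\ref{force}) with $x=x_n$ satisfies}
\be
\lim_{n\to\infty}\,\limsup_{t\to\infty}\,\bigl|\bar I_L-J[W]\bigr|=0 .
\label{lemma}
\ee

To prove this, write the last term of Eq.~(\ref{exact}) using
\be
(d,a*d)=(x_n,a*x_n)+2(a*x_n,b_n)+(b_n,a*b_n).
\ee
The paths we use are uniformly bounded, and we include this among the hypotheses. The first two terms then tend to zero. It remains to show that the integral in Eq.~(\ref{J}), formed with the true operators $\Phi_n$ and $b_n$ over a late period, converges to its value for $\Phi_W$ and $b_W$.

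By stationarity of the harmonic state we may use the period $[0,\tau]$ and send $t_0\to-\infty$ instead. If the claim failed, it would fail along a subsequence with switching times $t_0(n)$ as negative as we please. We may thus assume that $t_0(n)<-n$ and that $|\tilde x_n-x_n|\le1/n$ on $[-n,\infty)$. Then $e^{ik\cdot\tilde x_n}$ also has the weak limit $m_k$. We prove convergence along any such sequence in three steps.

{\it Step 1: averaging.} Let $y=u_0+b_n$ and $E_k(t)=e^{ik\cdot y(t)}$. The equal-time relation $[y_i,\dot y_j]=i\hbar\delta_{ij}$ gives
\be
\dot E_k=iE_k\,\bigl(k\cdot\dot u_0+k\cdot\dot b_n+\hbar|k|^2/2\bigr).
\ee
Let $\varphi$ be a polynomial in the noise fields applied to $\psi$. Such vectors are dense, and $\|\dot u_0(t)\varphi\|$ is bounded in $t$. Since $\dot b_n$ is uniformly bounded, $E_k(t)\varphi$ is Lipschitz in $t$ with a constant independent of $n$.

For every integrable $\kappa$ and every $t$ it follows that
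\be
\int ds\,\kappa(t-s)\bigl[e^{ik\cdot\tilde x_n(s)}-m_k(s)\bigr]E_k(s)\varphi\to0 .
\ee
Indeed, we can cut off the tails of $\kappa$, approximate $\kappa$ and $E_k\varphi$ by step functions on a mesh independent of $n$, and use the weak limit. Uniform boundedness extends this to all $\varphi$. Dominated convergence in $k$ then gives
\be
\kappa*\bigl(\Phi_n-{\cal F}[b_n]\bigr)(t)\to0\quad\text{strongly}.
\label{step1}
\ee
Call a sequence of self-adjoint families {\it negligible} if it is uniformly bounded in norm and tends strongly to zero at each $t$. Taking $\kappa=G^r$, we have $b_n=\Psi[b_n]+r_n'$ with $r_n'$ negligible.

{\it Step 2: contraction.} The map $\Psi$ contracts in norm, whereas $r_n'$ is small only on fixed vectors. We therefore track the two kinds of error separately. Suppose that
\be
b_n=b_W+e_n+r_n,\qquad \|e_n\|\le\delta,\qquad r_n\ \text{negligible}.
\label{split}
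\ee
This is true for some finite $\delta$, with $r_n=0$. Step 1 gives
\be
b_n=b_W+\bigl(\Psi[b_n]-\Psi[b_W+r_n]\bigr)+\bigl(\Psi[b_W+r_n]-\Psi[b_W]+r_n'\bigr).
\ee
The first bracket has norm at most $\delta/2$. For the second, use Eq.~(\ref{duhamel}) with $X=k\cdot(u_0+b_W)$ and $Z=k\cdot r_n$. There $Z$ acts on the vector $e^{i(1-s)X}\varphi$, which does not depend on $n$. By dominated convergence the second bracket is negligible.

So Eq.~(\ref{split}) holds with $\delta/2$ in place of $\delta$, and by iteration with arbitrarily small $\delta$. Hence $b_n(t)\to b_W(t)$ strongly for every $t$.

{\it Step 3: the current.} Strong convergence of $b_n$ implies convergence of $\langle b_n\cdot(a*b_n)\rangle$. By Eq.~(\ref{duhamel}) it also gives ${\cal F}[b_n](t)\to\Phi_W(t)$ strongly. Together with Eq.~(\ref{step1}), this shows that $\int\Phi_n\psi\,dt\to\int\Phi_W\psi\,dt$ over every bounded interval. The vector $\dot u_{\rm out}(t)\psi$ is continuous in $t$, so it can be approximated uniformly by step functions on $[0,\tau]$. Thus $\int_0^\tau\langle\Phi_n\cdot\dot u_{\rm out}\rangle dt$ converges as well. This proves the lemma.

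\subsection{Heat pump}

With the matrices of Eq.~(\ref{YL}), define
\be
\Theta(q,q')=\sum_{ij}Y_{ij}\,\bigl[U''(q)\,\Lambda\,U''(q')\bigr]_{ij}.
\label{Theta}
\ee

\noindent
{\bf Theorem.} {\it Assume (i) and (ii), and suppose that $\Theta$ is not identically zero. Then there is a set ${\cal E}$ of temperatures, with no accumulation point in $[0,\infty)$, that has the following property. For each positive $T\notin{\cal E}$ there is a $\delta>0$ such that, whenever $|T_L-T|<\delta$ and $|T_R-T|<\delta$, some smooth periodic force gives}
\be
\liminf_{t\to\infty}\bar I_L>0 .
\ee
{\it In particular the junction is a heat pump for such temperatures with $T_L\le T_R$.}
\medskip

We first choose the cycle. Take $g=U(\cdot+\xi_1)$ and $h=U(\cdot+\xi_2)$. The sum in Eq.~(\ref{T4}) is then the Gaussian convolution of $\Theta$, evaluated at $(\xi_1,\xi_2)$. This convolution multiplies the Fourier measure of $\Theta$ by a positive function, so it is not identically zero. Fix $\xi_1$ and $\xi_2$ where it does not vanish, and let ${\cal E}$ be the zero set of $Q$. By Sec.~III\,B, ${\cal E}$ has no accumulation point in $[0,\infty)$.

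Let $T\notin{\cal E}$. Exchanging $\xi_1$ and $\xi_2$ if necessary, we have $Q(T)>0$. We can therefore fix $\Omega>0$ such that
\be
W_1=g\,(1+\cos\Omega t)+h\,(1+\sin\Omega t)
\ee
satisfies $J_2[W_1]>0$ at $T_L=T_R=T$.

Next we build a time average of translates of $U$ that is close to $\epsilon W_1$, where $0<\epsilon\le1/8$. Choose a symmetric probability measure $\chi$ on finitely many points of $\mathbb R^N$ whose characteristic function obeys
\be
\int(|k|+|k|^3)\,|\hat\chi(k)|\,|\mu|(dk)\le\epsilon^3 .
\ee
By dominated convergence a sufficiently wide Gaussian satisfies this strictly, and so does a sufficiently fine discretization of it.

Let $\chi_\xi$ be $\chi$ translated by $\xi$. Put $p_1=\epsilon(1+\cos\Omega t)$ and $p_2=\epsilon(1+\sin\Omega t)$, and define
\be
\Pi_t=\sum_{l=1,2}p_l(t)\bigl(\delta_{\xi_l}+\chi_{-\xi_l}\bigr)+\bigl(1-2p_1(t)-2p_2(t)\bigr)\chi .
\ee
This is a probability measure with zero mean, supported on a finite set that does not depend on $t$. Let $m_k(t)$ be its characteristic function. The potential $W(t,q)=\int U(q+\xi)\,\Pi_t(d\xi)$ then satisfies $\|W-\epsilon W_1\|\le\epsilon^3$.

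For small $\epsilon$ the potential $W$ is weak. At equal temperatures $I_L^s=J_1=0$, and Eq.~(\ref{expansion}) gives
\be
J[W]=\epsilon^2J_2[W_1]+O(\epsilon^3).
\ee
Fix $\epsilon$ so small that the explicit terms of Eq.~(\ref{expansion}) exceed twice the bound on its error, a bound that is uniform for temperatures near $T$. The explicit terms are continuous in the temperatures. Hence $J[W]>0$ for all $T_L$ and $T_R$ within some distance $\delta$ of $T$.

Finally we construct the force. Divide the period into $n$ equal cells. In each cell let $x_n$ stay at each point $\xi$ of the support for the time $\int_{\rm cell}\Pi_t(\{\xi\})\,dt$. Smooth the jumps during a total time $1/n$, staying within the convex hull of the support.

These paths are uniformly bounded, and $e^{ik\cdot x_n}$ has the weak limit $m_k$. Because $\Pi_t$ has zero mean, $x_n$ tends weakly to zero. Since $a$ is integrable, $a*x_n\to0$ uniformly. Physically, the leads cannot absorb the fast coherent motion. The lemma now gives $\liminf\bar I_L>J[W]/2>0$ for large $n$, which proves the theorem.

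\subsection{Application to 1D chain}

Consider $U(q)=\sum_lV_l(v_l\cdot q)$, with nonconstant $V_l$ and pairwise nonparallel vectors $v_l$. This covers on-site and bond potentials. Equation (\ref{Theta}) becomes
\be
\Theta(q,q')=\sum_{l,l'}V_l''(v_l\cdot q)\,V_{l'}''(v_{l'}\cdot q')\,(v_l\cdot Yv_{l'})\,(v_l\cdot\Lambda v_{l'}).
\ee
The functions $V_l''(v_l\cdot q)$ are linearly independent. Their Fourier measures are nonzero, lie on different lines through the origin, and have no atom at the origin. So the theorem applies as soon as one pair $v,v'$ among the $v_l$ satisfies
\be
(v\cdot Yv')\,(v\cdot\Lambda v')\neq0 .
\label{pair}
\ee
This condition involves only static forces and frictions. It is therefore unchanged if the masses are unequal.

Take a nearest-neighbor chain with arbitrary springs $K_j>0$ between atoms $j$ and $j+1$. The leads are attached to atoms $1$ and $N$, with friction constants $\bar\gamma_L,\bar\gamma_R>0$. The matrix $R^{-1}$ is positive definite and tridiagonal, with off-diagonal entries $-K_j$. Hence all entries of $R$ are positive. With $\lambda_j=R_{j1}$ and $\rho_j=R_{jN}$ we have
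\be
\Lambda=\bar\gamma_L\lambda\lambda^T+\bar\gamma_R\rho\rho^T,\qquad
Y=\bar\gamma_L\bar\gamma_RR_{1N}\,(\lambda\rho^T-\rho\lambda^T).
\ee

\subsubsection{Two anharmonic atoms}

Sum $\rho_l(R^{-1}\lambda)_l-\lambda_l(R^{-1}\rho)_l$ over $l\le j$, where $j<N$. This gives
\be
K_j(\lambda_j\rho_{j+1}-\lambda_{j+1}\rho_j)=R_{1N}>0 .
\ee
The ratio $\rho_j/\lambda_j$ is therefore strictly increasing, and $Y_{ij}\Lambda_{ij}>0$ for all $i<j$. Thus {\it any two atoms with anharmonic on-site potentials make the theorem applicable}. Their positions and strengths, the other anharmonic terms and the length of the chain play no role.

\subsubsection{Two anharmonic bonds}

Suppose that every atom is pinned, so that the row sums $\kappa_l$ of $R^{-1}$ are positive. Summing the equations for $\lambda$ over $l>j$ and those for $\rho$ over $l\le j$ gives
\be
K_j(\lambda_{j+1}-\lambda_j)=-\sum_{l>j}\kappa_l\lambda_l,\qquad
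K_j(\rho_{j+1}-\rho_j)=\sum_{l\le j}\kappa_l\rho_l .
\ee
For a bond vector $v$, the pair $(v\cdot\lambda,v\cdot\rho)$ therefore lies in the open second quadrant. Its slope is strictly monotone in $j$. Any two different bonds thus satisfy Eq.~(\ref{pair}).

We combine these results with the no-pump theorem. Consider a homogeneous chain with on-site anharmonicity and $N\ge2$, or a pinned one with bond anharmonicity and $N\ge3$. {\it Such a chain is a heat pump for some force and some temperatures if and only if its anharmonic potential is not constant.} This includes the quantum FK chain with any nonzero amplitude.

\subsubsection{One anharmonic atom is not enough}

Take $N=1$ with identical leads at equal temperatures. By symmetry $I_L=I_R$. Switching the perturbation on at $t_0$ and off at $t$ is a cyclic process applied to an equilibrium state, so the work done is nonnegative \cite{PW}. This work equals $-\int_{t_0}^t(I_L+I_R)\,ds$ up to a bounded term. Hence $\limsup\bar I_L\le0$ for every $U$, every force and every $T$. The number two above cannot be lowered.

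\subsubsection{Monochromatic force}

Fast driving is needed only to deal with strong potentials. Let the potential be $\epsilon\sum_lV_l(q_l)$, with nonconstant $V_i$ and $V_j$ on two different atoms that do not touch the left lead. With $e_i$ the unit vector of atom $i$, choose
\be
x(t)=\xi+z\,(e_i\cos\Omega t+e_j\sin\Omega t).
\ee
The force (\ref{force}) is then a constant plus a single harmonic, and $a*x=0$. For small $\epsilon$, the lemma with $x_n=x$ shows that $\bar I_L$ converges to $J[W]$, where $W(t,q)=\epsilon\sum_lV_l(q_l+x_l(t))$.

We expand $W$ in $z$. Its static part has no cross terms in $J_2$, because $J_2$ vanishes on all static potentials. At equal temperatures we obtain
\be
\lim_{t\to\infty}\bar I_L=\epsilon^2z^2J_2[g\cos\Omega t+h\sin\Omega t]+O(\epsilon^2z^3)+O(\epsilon^3),
\ee
with $g=V_i'(q_i+\xi_i)$ and $h=V_j'(q_j+\xi_j)$.

The sum in Eq.~(\ref{T4}) is now $Y_{ij}\Lambda_{ij}\langle V_i'''\rangle_0\langle V_j'''\rangle_0$, which is nonzero for a suitable offset $\xi$. Outside a discrete set of temperatures we can choose the sense of rotation so that $Q>0$. We then take $\Omega$, $z$ and $\epsilon$ small, in this order. The current is positive, and by Eq.~(\ref{expansion}) it remains so under a small opposing temperature difference.

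\subsection{Application to 2D and 3D lattices}

Consider any finite connected lattice with scalar displacements and positive springs that satisfies (i) and (ii). Let $\gamma_L$ and $\gamma_R$ be nonzero diagonal matrices supported on disjoint sets of atoms. An example is a square lattice with an Ohmic bath on every atom of two opposite edges.

Again all entries of $R$, and hence of $\Lambda$, are positive. If atom $i$ touches the left lead and atom $j$ the right lead, then
\be
(\gamma_LR\gamma_R-\gamma_RR\gamma_L)_{ij}=(\gamma_L)_{ii}R_{ij}(\gamma_R)_{jj}>0 .
\ee
So the antisymmetric matrix $Y$ is nonzero and has a nonzero off-diagonal entry. If every atom carries a nonconstant on-site potential, Eq.~(\ref{pair}) holds for the corresponding pair of atoms. The equivalence between on-site anharmonicity and pumping therefore holds for homogeneous lattices in every dimension.

\section{Conclusion}

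We have extended the driven current of Ref.~\cite{AWL} to anharmonic quantum junctions, exactly in Eq.~(\ref{exact}) and in closed form at weak anharmonicity in Eq.~(\ref{J2}). These formulas show that, among homogeneous lattices in our class, only the harmonic one obeys the no-pump theorem. The force displaces the atoms, the anharmonicity converts the displacement into a modulated stiffness, and two such modulations out of phase carry heat between the leads. No correlation between force and baths is required.

The result has several limits. The anharmonic part of the potential is bounded, so polynomial potentials are not covered. The infinite unpinned uniform chain violates assumption (ii). The proof that $Q$ is not identically zero uses the quantum low-temperature regime, so we make no claim about the strictly classical models simulated in Refs.~\cite{marathe,zhang}. For a strong potential our forces are large and fast, and we control only a small temperature difference.

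It remains open whether the exceptional set of temperatures can be removed, and whether a single anharmonic atom between unequal leads can always pump.

\end{document}
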